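\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfN}{\mathbf{N}}
\newcommand{\Pitwo}{\Pi_2^{\mathrm{P}}}
\newcommand{\claim}[1]{\par\medskip\noindent\textbf{Claim #1.}\ }
\newcommand{\cproof}{\par\medskip\noindent\textit{Proof.}\ }
\newcommand{\cqed}{\hfill$\triangle$\par\medskip}

\begin{document}
\title[RECOGNIZING CLASS 0 GRAPHS]{A Note on Recognizing Class 0 Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph on $n$ vertices is \textit{Class~$0$} when $n$ pebbles, however
they are placed, suffice to move a pebble to any prescribed vertex.
Milans and Clark proved that bounding the pebbling number is
$\Pitwo$-complete, and left open the complexity of recognizing Class~0
graphs. We prove that this problem is also $\Pitwo$-complete, even for
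graphs of diameter $d$ and connectivity at least $2^d/d$ whose pebbling
number is known to be $n$ or $n+1$. As an application, we show that the
problem passes from $\Pitwo$-complete to trivial at connectivity
$(1+o(1))\,n/\lg n$.
\end{abstract}
\maketitle

% =============================================================
\section{Introduction}\label{s:intro}
% =============================================================
A \textit{pebbling} $\phi$ of a finite connected graph $\bfG$ assigns a
non-negative number of pebbles to each vertex, and its \textit{size} is the
number of pebbles used. A \textit{move} takes two pebbles off one vertex and
puts one pebble on a neighbor. We say that $\phi$ \textit{reaches} a vertex
$r$ if some sequence of moves, possibly empty, leaves a pebble on $r$. The
\textit{pebbling number} $f(\bfG)$, introduced in~\cite{Ch}, is the least
$p$ such that every pebbling of size $p$ reaches every vertex.

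If $\bfG$ has $n$ vertices, then $f(\bfG)\ge n$, since no move is possible
when $n-1$ pebbles lie on distinct vertices. The graph is
\textit{Class~$0$} if equality holds and \textit{Class~$1$} otherwise.
Describing the Class~0 graphs is one of the basic problems of the subject;
see~\cite{H1}. Clarke, Hochberg and Hurlbert~\cite{CHH} solved it for
diameter two, and Czygrinow, Hurlbert, Kierstead and Trotter~\cite{CHKT}
proved that a graph of diameter $d$ is Class~0 whenever its connectivity is
at least $2^{2d+3}$. Necessary conditions appear in~\cite{CPXY}, and linear
programming certificates in~\cite{H2}.

Milans and Clark~\cite{MC} proved that it is $\Pitwo$-complete to decide,
given $\bfG$ and $p$, whether $f(\bfG)\le p$. Their reduction produces
instances with $p>n$, so it does not exclude a simple description of the
Class~0 graphs, and they raised the following problem.

\begin{problem}\label{p:MC}
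Determine the complexity of deciding whether a graph is Class~$0$.
\end{problem}

There are polynomial algorithms for graphs of diameter two~\cite{HHH} and
for split graphs~\cite{AGH}, and results on special classes were announced
in~\cite{CPXY2}. We know of no earlier hardness result for
Problem~\ref{p:MC}. One obstacle is that a gadget which hides pebbles
efficiently tends to make the whole graph Class~1 by itself. We avoid this
by starting from the blown-up path used in~\cite{CHH}.

\begin{example}\label{e:path}
Let $A_0=\{s\},A_1,\dots,A_{d-1},A_d=\{t\}$ be disjoint nonempty sets, and
join every vertex of $A_i$ to every vertex of $A_{i+1}$. A pile of $2^d-1$
pebbles on $s$ does not reach $t$. Hence the graph is Class~1 as long as the
inner layers $A_1,\dots,A_{d-1}$ have at most $2^d-3$ vertices altogether.
Its connectivity can be about $2^d/d$.
\end{example}

We attach a small network to this graph. Our control over arbitrary
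pebblings comes from the counting idea of~\cite{CHKT}. In a pebbling of size
$n$, the surplus pebbles exactly balance the empty vertices. Pebbles can be
shifted along disjoint occupied paths, so in a highly connected graph it
takes many empty vertices to stop them, and the resulting surplus is too
large to be stopped. In~\cite{CHKT} the separators needed for this count
come from Menger's theorem. Here they are the layers, and we carry out the
count exactly. It leaves only one kind of obstruction, which we use to
encode a quantified formula.

% =============================================================
\section{The Principal Result}\label{s:proof}
% =============================================================
The following theorem answers Problem~\ref{p:MC}.

\begin{theorem}\label{t:main}
Deciding whether a graph is Class~$0$ is $\Pitwo$-complete. The problem is
already $\Pitwo$-hard for graphs $\bfG$ with $n$ vertices, diameter $d$,
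connectivity at least $2^d/d$, and $f(\bfG)\in\{n,n+1\}$.
\end{theorem}

\begin{proof}
A graph is Class~0 if and only if, for every pebbling of size $n$ and every
vertex $r$, some sequence of fewer than $n$ moves puts a pebble on $r$. So
the problem lies in $\Pitwo$.

For hardness, let $\Psi$ be a sentence
$\forall x_1\cdots\forall x_\alpha\,\exists y_1\cdots\exists y_\beta\ \psi$,
with $\psi$ in conjunctive normal form. Deciding whether such a sentence is
true is $\Pitwo$-complete~\cite{S,W}. We first limit the occurrences of the
variables, as in~\cite{T}. Replace each occurrence of a variable $u$ by a
new existential variable. Add clauses expressing a cycle of implications
through these new variables, and through $u$ itself if $u$ is universal.
After negating some of the new variables, we may assume that each universal
variable occurs at most once with each sign, and that each existential
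variable occurs at most twice positively and at most once negatively.

Next add \textit{dummy} existential variables $y$, each occurring only in
its own unit clause $(y)$, until the number $m$ of clauses is even,
$m\ge16$, and there are at least $m/2$ dummies. We keep the letters $\alpha$
and $\beta$ for the numbers of universal and existential variables. Let
$M=2^j$ be the least power of two with $M\ge4m$, and note that
$j<3+\lg m\le m/2$. Set
\[
J=j+3\qquad\text{and}\qquad k=3\beta+2\alpha+1+j.
\]

We now build a graph $\bfN$, the \textit{network}, in which each vertex $v$
has a \textit{height} $h(v)\in\{0,\dots,J\}$.
\begin{enumerate}
\item Each existential variable has a gadget with \textit{literal vertices}
$v_1,v_2,v_3$ of height~2, \textit{links} $a_0,\dots,a_3$ of height~1, and
vertices $a'_0,\dots,a'_3$ of height~0. Its edges are those of the path
$a_0v_1a_1v_2a_2v_3a_3$ and the four edges $a'_ia_i$. The positive
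occurrences of the variable are represented by $v_1$ and then $v_3$, and the
negative occurrence by $v_2$.
\item Each universal variable has as its gadget a path $p^+v^+p^-v^-$, with
heights $0,2,0,2$. The literal vertices $v^+$ and $v^-$ represent the
positive and negative occurrences.
\item There is one \textit{extra} gadget, an edge $p_0v_0$ with heights
$0,2$.
\item There are \textit{clause vertices} $c_0,c_1,\dots,c_m$ of height~2.
For $i\ge1$, join $c_i$ to the literal vertices representing the occurrences
in the $i$th clause. Join $c_0$ to $v_0$.
\item There are $M-m/2$ \textit{outlets} of height~2. Each $c_i$ is joined
to an outlet $o_i$ of its own. The remaining $M-1-3m/2$ outlets are
\textit{spare}.
\item There is a path $b_1b_2\cdots b_j$, with $b_1$ joined to every outlet.
Here $h(b_i)=i+2$ for $i<j$, while $h(b_j)=j+3$.
\end{enumerate}

Let $Z$ be a set of vertices of $\bfN$, and put one \textit{free} pebble on
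each vertex outside $Z$. In a \textit{trade}, we buy further pebbles, paying
$2^{h(v)+1}$ for each one placed on $v$. We then make moves in $\bfN$, and
finally sell one pair of pebbles lying on a common vertex $v$ for
$2^{h(v)}$. The trade is \textit{profitable} if the sale brings in more than
we paid in all. Call $Z$ a \textit{barrier for $h$} if there is no
profitable trade. Barriers for the reversed heights $h^*=J-h$ are defined in
the same way.

The \textit{block} of a dummy variable consists of its gadget, its clause
vertex, and the outlet of that clause vertex. The block is \textit{intact}
if it meets $Z$ in exactly $\{v_1,v_2,v_3\}$.

\claim{1}
Let $Z$ be a barrier for $h$ or for $h^*$, with $|Z|\le k$.
\begin{enumerate}
\item $Z$ contains at least three vertices of each existential gadget. If it
contains exactly three, they are $v_1,v_2,v_3$.
\item $Z$ contains at least two vertices of each universal gadget. If it
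contains exactly two, they form one of the sets $\{v^+,v^-\}$,
$\{v^+,p^-\}$, $\{p^+,p^-\}$.
\item $Z$ contains $p_0$ or $v_0$.
\item Some block is intact, and $Z$ contains at most $j$ spare outlets.
\end{enumerate}

\cproof
A \textit{ramp} is an edge of a universal or extra gadget, or a path
$a'_ia_iv$ with $v$ a literal vertex. The ends of a ramp differ in height by
two. If a ramp misses $Z$, we may buy one pebble at its lower end, shift it
along the ramp using the free pebbles, and sell the resulting pair at the
upper end for twice what we paid. Hence $Z$ meets every ramp. This gives
statements~2 and~3.

An existential gadget contains the three disjoint ramps $a'_la_lv_l$ for
$l=1,2,3$. If $v_i\notin Z$, then the ramps $a'_{l-1}a_{l-1}v_l$ for
$l\le i$ and $a'_la_lv_l$ for $l\ge i$ are four ramps that are disjoint
apart from $v_i$. This gives statement~1.

The first three statements account for $k-j$ vertices of $Z$, leaving at
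most $j$ others. There are more than $j$ blocks and they are disjoint, so
statement~4 follows.
\cqed

\claim{2}
There is no barrier for $h^*$ of size at most $k$.

\cproof
Suppose that $Z$ is one, and take an intact block, with clause vertex $c$
and outlet $o$. Since $h^*(b_j)=0$, we can buy $2^j$ pebbles on $b_j$ for
$2^{J-2}$. They yield a pair on $b_1$, which we shift through $o$ and $c$ to
put one pebble on $v_1$. Buy a second pebble on $v_1$ for $2^{J-1}$, and
shift through $a_0$ to obtain a pair on $a'_0$. This pair sells for $2^J$,
while we paid $3\cdot2^{J-2}$.
\cqed

\claim{3}
If $Z$ is a barrier for $h$ and $|Z|\le k$, then $|Z|=k$ and $\Psi$ is
false.

\cproof
In an intact block, we can buy one pebble on each of $a'_0$ and $a'_1$,
shift both to $v_1$, and then shift through the clause vertex and its
outlet. This puts a pebble on $b_1$ for a payment of $4$. Each spare outlet
outside $Z$ yields a pebble on $b_1$ for a payment of $8$, and there are at
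least $M-1-3m/2-j\ge M/2-1$ such outlets.

So for $1\le i\le j$ we can put $2^{i-1}$ pebbles on $b_1$, and hence one
pebble on $b_i$, for $2^{i+2}-4$. If $b_i\notin Z$, this gives a pair on
$b_i$ which sells for at least $2^{i+2}$. Thus $b_1,\dots,b_j\in Z$. By
Claim~1, $|Z|=k$, each gadget contains the least possible number of vertices
of $Z$, and no clause vertex or outlet belongs to $Z$.

Declare a universal variable true if $Z$ meets its gadget in $\{v^+,v^-\}$,
and false otherwise. Suppose that these values extend to an assignment
satisfying $\psi$, and choose a true occurrence in every clause. We can put
a pair on each of the chosen literal vertices for a payment of $4$, as
follows.
\begin{itemize}
\item For $v_i$, buy one pebble on each of $a'_{i-1}$ and $a'_i$. The
vertices chosen from one gadget have the same sign, so no link is needed
twice.
\item For $v^+$, both $p^+$ and $p^-$ lie outside $Z$. Buy one pebble on
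each.
\item For $v^-$, we have $v^-\notin Z$. Buy two pebbles on $p^-$.
\end{itemize}
We can also put a pair on $v_0$ for at most $6$, by buying three pebbles on
$p_0$ if $p_0\notin Z$, and two pebbles on $p_0$ if $v_0\notin Z$.

Shift these $m+1$ pairs through their clause vertices and outlets to $b_1$.
Obtain one more pebble on $b_1$ from each spare outlet, and buy $m/2$
pebbles on $b_1$ itself. There are now $M$ pebbles on $b_1$, and we have
paid at most
\[
4m+6+8(M-1-3m/2)+16(m/2)=8M-2.
\]
These pebbles yield a pair on $b_j$, which sells for $8M$. This is a
contradiction, so $\Psi$ is false.
\cqed

\claim{4}
If $\Psi$ is false, then there is a barrier for $h$ of size $k$.

\cproof
Fix values of the universal variables that do not extend to a satisfying
assignment. Let $Z$ consist of $b_1,\dots,b_j$, the vertex $v_0$, the
literal vertices of all existential gadgets, the set $\{v^+,v^-\}$ for each
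true universal variable, and the set $\{v^+,p^-\}$ for each false one. Then
$|Z|=k$.

Consider any trade. The \textit{cost} of a pebble is $0$ if it is free, its
price if it was bought, and the cost of the pair consumed if it was created
by a move. The cost of a pair is the sum of the costs of its two pebbles.
All costs are even, and the total payment is at least the cost of the pair
sold. Keep in mind that each pebble is consumed at most once, and that a
pair contains at most one free pebble.

The following bounds hold by induction on the number of moves.
\begin{enumerate}
\item[(a)] Every pebble that is not free costs at least $2$. Thus every pair
costs at least $2$, and a pair with no free pebble costs at least $4$.
\item[(b)] On a vertex of height~2 outside $Z$, every pebble that is not
free costs at least $4$. Thus every pair at height~2 costs at least $4$.
\item[(c)] Every pair on $b_i$ costs at least $2^{i+2}$.
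\end{enumerate}
For (b), observe that each neighbor of such a vertex lies in $Z$ or has
height~2. For (c), a pebble on $b_i$ costs at least $2^{i+1}$ if it comes
from $b_{i-1}$ or from an outlet, and at least $2^{i+3}$ if it is bought or
comes from $b_{i+1}$. These bounds rule out a profitable sale anywhere
except at $b_j$.

Take a pair on $b_j$, and give a pebble on $b_i$ the \textit{size}
$2^{i-1}$. As long as one of our pebbles was created by a move from
$b_{i-1}$ to $b_i$, replace it by the two pebbles consumed. This preserves
the total cost and the total size $M$. Each pebble that remains either costs
at least $16$ times its size, or has size $1$ and was created from a pair on
an outlet. Let $R$ be the set of pebbles in these pairs on outlets, and say
that a pebble of cost $\gamma$ in $R$ \textit{saves} $8-\gamma$. Then our
pair on $b_j$ costs at least $16M$ minus the total saving.

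The free pebble of an outlet saves $8$. A pebble that was bought, or that
came from $b_1$, saves nothing. By (b), a pebble that came from $c_i$ saves
nothing unless it was created using the free pebble of $c_i$, and in that
case it saves at most $4$. Call $c_i$ \textit{served} if a pebble of $R$
coming from $c_i$ saves exactly $4$. A clause vertex that is not served
contributes at most $2$ to the saving.

Suppose that $c_i$ is served. Its free pebble was paired with a pebble of
cost $4$, created from a pair on a neighbor $u$. We cannot have $u=o_i$,
because a pair of cost $4$ on $o_i$ would already have consumed the free
pebble of $c_i$. So $u$ is a literal vertex or $v_0$. If $u\notin Z$, then
$u$ is the vertex $v^-$ of a false universal variable. If $u\in Z$, then the
pair on $u$ consists of two pebbles of cost $2$. By (a) and (b), their
creation consumed the free pebbles of two distinct neighbors of $u$ of
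height less than~2. Hence $u$ is the vertex $v^+$ of a true universal
variable, or else $u$ belongs to an existential gadget and consumed the free
pebbles of both its links. In particular, $c_0$ is not served.

Now $v_2$ shares a link with $v_1$ and a link with $v_3$. So no existential
variable serves clauses with both signs, and the served clauses can be
satisfied simultaneously by an extension of our fixed values. It follows
that one of $c_1,\dots,c_m$ is not served either. The pair on $b_j$
therefore costs at least
\[
16M-8(M-m/2)-4(m-1)-2-2=8M,
\]
and its sale is not profitable.
\cqed

We turn to the graph $\bfG$. Let $\nu$ be the number of vertices of $\bfN$,
so that $\nu>k$. Let $\lambda$ be the least integer with $2^\lambda\ge8\nu$,
and set $d=2\lambda+J$. Take the graph of Example~\ref{e:path} with exactly
$2^d-3-k$ vertices in the inner layers, divided among them as evenly as
possible. Add a copy of $\bfN$, and join each of its vertices $v$ to all of
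$A_{\lambda+h(v)}$. The resulting graph $\bfG$ has
\[
n=2^d-1-k+\nu
\]
vertices. Since $2^d<(16\nu)^2\cdot64m$, it can be constructed in polynomial
time.

We have $\lambda\ge9$, $d\ge27$ and $k\le2^{d/2}/8$, whence
$2^d\ge d(k+d+2)$. Thus every inner layer has at least
\[
\frac{2^d-3-k}{d-1}-1\ge\frac{2^d}{d}
\]
vertices. Deleting fewer than $2^d/d$ vertices leaves every inner layer
nonempty, and so leaves $\bfG$ connected. The diameter of $\bfG$ is at most
$d$, so the connectivity condition in the theorem holds. Note also that
reversing the order of the layers exchanges $s$ with $t$ and $h$ with $h^*$.

\claim{5}
If there is a barrier $Z$ for $h$ of size $k$, then $f(\bfG)>n$.

\cproof
Put $2^d-1$ pebbles on $s$ and one pebble on each vertex of $\bfN$ outside
$Z$. This pebbling has size $n$. We show, by induction on the number of
moves, that every pebble appearing in $A_i$ was made using at least $2^i$ of
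the pebbles originally on $s$. It will follow that $t$ is not reached.

The statement is clear for the original pebbles on $s$ and for a pebble
arriving from an adjacent layer. Suppose that the pebble arrives from a
vertex $v$ of $\bfN$, so that $i=\lambda+h(v)$. Trace its history back,
stopping whenever a pebble enters $\bfN$ from a layer. By induction, a
pebble entering at $u$ was made using at least $2^\lambda\cdot2^{h(u)+1}$
pebbles from $s$. If we regard the entering pebbles as bought, we obtain a
trade that ends with a sale at $v$. As this trade is not profitable, at
least $2^\lambda\cdot2^{h(v)}$ pebbles from $s$ were used.
\cqed

For the converse, fix a pebbling $\phi$ of size $n+e$, where $e\ge0$, which
does not reach some vertex $r$. Call a vertex $v$ \textit{odd} or
\textit{even} according to the parity of $\phi(v)$. Divide the pebbles on
each vertex into pairs, with a single pebble left over on each odd vertex.
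If there are $P$ pairs and $z$ even vertices, then
\begin{equation}\label{eq:balance}
2P=z+e.
\end{equation}
Since $r$ is even, $P\ge1$. No pair lies on a neighbor of $r$.

A \textit{funnel} is a sequence $F_1,\dots,F_\ell$ of distinct consecutive
inner layers, in increasing or decreasing order, none containing $r$, such
that $r$ is adjacent to all of $F_\ell$. The funnel \textit{catches} a pair
if the vertex holding the pair is adjacent to all of some $F_i$.

\claim{6}
Suppose that a funnel catches $q\ge1$ pairs. Then there is a nonempty set
$K$ of its layers, containing $w$ odd vertices in all, such that
\[
q\le2^{|K|}-1-w.
\]

\cproof
Let $w_i$ be the number of odd vertices in $F_i$. Define $n_{\ell+1}=1$ and
\[
n_i=\max\{n_{i+1},\,2n_{i+1}-w_i\}\qquad(1\le i\le\ell).
\]
Consider a pebbling in which the odd vertices of $F_i,\dots,F_\ell$ still
have their single pebbles, and in which there are $n_i$ pairs, each adjacent
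to $r$ or to all of one of these layers. We show by downward induction on
$i$ that it reaches $r$. This is clear when $i=\ell+1$.

Let $a$ of the $n_i$ pairs be adjacent to all of $F_i$. Move them to
distinct odd vertices of $F_i$ while such vertices last, and move the
remainder to one vertex of $F_i$. This creates
$\min\{a,\lfloor(a+w_i)/2\rfloor\}$ pairs in $F_i$, each adjacent to $r$ or
to all of $F_{i+1}$. Together with the other $n_i-a$ pairs, we have at least
$\min\{n_i,\lfloor(n_i+w_i)/2\rfloor\}\ge n_{i+1}$ pairs, and the induction
applies.

Since $\phi$ does not reach $r$, we have $q\le n_1-1$. Let $K$ consist of
the layers $F_i$ with $w_i<n_{i+1}$. Then $n_i=2n_{i+1}-w_i$ when
$F_i\in K$, and $n_i=n_{i+1}$ otherwise. Hence $n_1\le2^{|K|}-w$, and $K$ is
nonempty because $n_1\ge2$.
\cqed

\claim{7}
There is a barrier for $h$ or for $h^*$ of size at most $k-e$.

\cproof
For any $K$ and $w$ as in Claim~6, we have $z\ge|K|2^d/d-w$. We first use
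this to locate $r$.

Suppose that $r\in A_\rho$ with $2\le\rho\le d-2$. Then every pair is caught
by one of the funnels $A_1,\dots,A_{\rho-1}$ and
$A_{d-1},\dots,A_{\rho+1}$. If instead $r$ is a vertex of $\bfN$ joined to
$A_\rho$, the same is true of $A_1,\dots,A_\rho$ and
$A_{d-1},\dots,A_\rho$. In either case, some funnel with at most $d-3$
layers catches at least $P/2$ pairs. Claim~6 and~\eqref{eq:balance} give
\[
|K|\,2^d/d-w\le z\le2P\le2^{|K|+2}-4-4w.
\]
So $2^d/d<2^{|K|+2}/|K|\le2^{d-1}/(d-3)$, which is false for $d\ge6$.

By symmetry, we may now assume that $r\in A_{d-1}$ or $r=t$; we will find a
barrier for $h$. In the first case the funnel $A_1,\dots,A_{d-2}$ catches
all $P$ pairs, and in the second case $A_1,\dots,A_{d-1}$ does. Thus
\begin{equation}\label{eq:all}
|K|\,2^d/d-w\le z\le2P\le2^{|K|+1}-2-2w.
\end{equation}
If $|K|\le d-2$, then $2^d/d<2^{d-1}/(d-2)$, which is again false. So $r=t$,
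and $K$ consists of all the inner layers.

Let $Z$ be the set of even vertices of $\bfN$. Counting the even vertices in
the inner layers, in $\bfN$, and at $t$, and then using~\eqref{eq:balance}
and~\eqref{eq:all}, we obtain
\[
(2^d-3-k-w)+|Z|+1+e\le2P\le2^d-2-2w.
\]
Therefore $|Z|+w+e\le k$, and $2P\ge2^d-2-2k$. It remains to show that $Z$
is a barrier.

Fix a path $u_0u_1\cdots u_d$ with $u_i\in A_i$, and give a pebble on $u_i$
the weight $2^i$. Moves toward $t$ along this path preserve the total
weight. Hence pebbles of total weight at least $2^d$ suffice to reach $t$. A
pair on $s$ has weight $2$, while any other pair can be moved onto the path
with weight at least $4$. If $P'$ pairs lie off $s$, it follows that
$2P+2P'<2^d$, and so $P'\le k$. Thus $s$ holds at least $2^d-2-4k$ pebbles.

Suppose that there is a profitable trade for $Z$. We carry it out in $\bfG$,
using the single pebbles on the odd vertices of $\bfN$ as the free pebbles.
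To buy a pebble on $v$, we spend $2^\lambda\cdot2^{h(v)+1}$ pebbles from
$s$. The total payment is less than $2^J$, so fewer than
$2^{\lambda+J}=2^{d-\lambda}$ pebbles are needed, and $s$ can supply them.
To sell the pair on $v$, we move it to $u_{\lambda+h(v)}$, where the new
pebble has weight $2^\lambda\cdot2^{h(v)}$. The profit is at least $1$, so
the weight on the path is now at least
\[
2^d-2-4k+2^\lambda\ge2^d.
\]
Then $\phi$ reaches $t$, a contradiction.
\cqed

By Claims~2, 3 and~7, a pebbling of size $n+e$ can fail to reach a vertex
only if $e=0$ and $\Psi$ is false. So $f(\bfG)\le n+1$, and $f(\bfG)=n$ when
$\Psi$ is true. By Claims~4 and~5, $f(\bfG)>n$ when $\Psi$ is false. Hence
$\bfG$ is Class~0 if and only if $\Psi$ is true.
\end{proof}

% =============================================================
\section{A Connectivity Threshold}\label{s:thresh}
% =============================================================
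Theorem~\ref{t:main} limits what a description of the Class~0 graphs can
look like. If either Class~0 or Class~1 belonged to $\mathrm{NP}$, then
$\mathrm{NP}$ would contain $\Pitwo$ or $\Sigma_2^{\mathrm{P}}$, and we
would have $\mathrm{NP}=\mathrm{coNP}$. Barring this collapse, neither class
has certificates of polynomial size that can be checked in polynomial time.

On the other hand, the problem is trivial when the connectivity is large
enough. The theorem of~\cite{CHKT} implies that connectivity $Cn/\lg n$
suffices, for a suitable constant $C$ and large $n$. Our construction lets
us find the exact constant at which the change occurs.

\begin{theorem}\label{t:cor}
Let $0<\varepsilon<1$.
\begin{enumerate}
\item If $n$ is sufficiently large, then every graph with $n$ vertices and
connectivity at least $(1+\varepsilon)n/\lg n$ is Class~$0$.
\item Recognizing Class~$0$ is $\Pitwo$-complete for graphs with $n$
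vertices and connectivity at least $(1-\varepsilon)n/\lg n$.
\end{enumerate}
\end{theorem}

\begin{proof}
For the first statement, let $\kappa$ be the connectivity and $D$ the
diameter. Menger's theorem gives $\kappa(D-1)\le n$, so for large $n$,
\[
2^D\le2n^{1/(1+\varepsilon)}\le\kappa^2/(2n).
\]
Take a pebbling of size $n$ and an empty vertex $r$. As
in~\eqref{eq:balance}, there are $P\ge1$ pairs and $2P$ even vertices. If
$2P<\kappa$, then some path joins a pair to $r$ and has only odd vertices in
its interior, and we shift a pebble along it. Otherwise, since each pair is
adjacent to at least $\kappa$ vertices, some vertex is adjacent to at least
$P\kappa/n\ge\kappa^2/(2n)\ge2^D$ pairs. We gather $2^D$ pebbles there and
send one to $r$.

For the second statement, the graphs built in Section~\ref{s:proof} satisfy
$2^d\le n\le2^d+\sqrt n$. Their connectivity is therefore at least
$(n-\sqrt n)/\lg n$. Adding dummy variables makes $n$ as large as required.
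\end{proof}

The graphs in our reduction have diameter logarithmic in $n$. We do not know
the complexity of recognizing Class~0 graphs of a fixed diameter $d\ge3$.

% -------------------------------------------------------------
\end{document}
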